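# A short proof of the Iochum–Levy theorem on spectral triples for manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iochum and Levy characterized the self-adjoint realizations of first-order elliptic problems with a local boundary condition. They showed that these give spectral triples and found the largest algebra of smooth functions for which the triple is regular. We give a short proof of the full theorem. It avoids the adjoint and composition theorems for realizations, and it replaces the resolvent integrals behind regularity by the triangle inequality, Cauchy–Schwarz and the binomial formula.

## 1. The theorem and earlier work

Let $\widetilde M$ be a closed $d$-manifold with a smooth positive density, and let $E$ be a Hermitian bundle of positive rank on it. Let $M\subset\widetilde M$ be open, with $\overline M$ a manifold with nonempty smooth boundary $N$. Write $H^k=H^k(\overline M,E)$, with norm $\|\cdot\|_k$, and $\mathcal H=H^0$, with norm $\|\cdot\|$. Let $\gamma u=u|_N$. "Smooth" means smooth up to the boundary.

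Let $P$ be a symmetric pseudodifferential operator of order one on $\widetilde M$ with the transmission property. Put $P_+=r^+Pe^+$, where $e^+$ is extension by zero and $r^+$ is restriction to $M$. Let $S$ be a smooth idempotent endomorphism of $E|_N$. Assume that the system $\{P_+,S\gamma\}$, with boundary data in the bundle $\operatorname{Ran}S$, is elliptic. Its realization $D$ is
$$Du=P_+u,\qquad \operatorname{Dom}D=\{u\in H^1: S\gamma u=0\}.$$

The Green matrix $\mathfrak A$ is defined by Green's formula [G, Proposition 1.3.2]:
$$(P_+u,v)-(u,P_+v)=(\mathfrak A\gamma u,\gamma v)_N\qquad(u,v\in H^1).\tag{1}$$
Up to a nonzero scalar factor, $\mathfrak A$ is the principal symbol of $P$ at the conormal. It is therefore an invertible endomorphism of $E|_N$.

For self-adjoint $D$, put $\mathcal H^\infty=\bigcap_k\operatorname{Dom}D^k$. Let $\operatorname{Dom}\delta$ consist of the bounded operators $B$ that preserve $\operatorname{Dom}D$ and for which $[|D|,B]$ has a bounded extension $\delta(B)$. Put $\operatorname{Dom}\delta^\infty=\bigcap_k\operatorname{Dom}\delta^k$.

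A faithfully represented unital $*$-algebra $\mathcal A$ gives a *spectral triple* $(\mathcal A,\mathcal H,D)$ if $D$ has compact resolvent and each $a\in\mathcal A$ preserves $\operatorname{Dom}D$, with $[D,a]$ bounded. As in [IL], the triple has *dimension $d$* if the eigenvalues $\mu_1\le\mu_2\le\cdots$ of $|D|$ are $O(n^{1/d})$. It is *regular* if $a$ and $[D,a]$ lie in $\operatorname{Dom}\delta^\infty$ for all $a\in\mathcal A$. Finally, define the unital $*$-algebra
$$\mathcal A_D=\{a\in C^\infty(\overline M): a\mathcal H^\infty\subset\mathcal H^\infty,\ \bar a\mathcal H^\infty\subset\mathcal H^\infty\}.$$

**Theorem.**

(i) *$D$ is self-adjoint if and only if*
$$(1-S^*)\mathfrak A(1-S)=0\quad\text{and}\quad S\mathfrak A^{-1}S^*=0.\tag{2}$$

(ii) *If $D$ is self-adjoint, then $(C^\infty(\overline M),\mathcal H,D)$ is a spectral triple of dimension $d$. In fact, $1+\mu_n\asymp n^{1/d}$.*

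(iii) *If moreover $P$ is differential and $P^2$ has scalar principal symbol, then $(\mathcal A_D,\mathcal H,D)$ is regular.*

(iv) *Under the hypotheses of (iii), $\mathcal A_D$ is the largest subalgebra of $C^\infty(\overline M)$ that gives a regular spectral triple.*

### Earlier work

For $S=S^*$ this is the main theorem of Iochum and Levy [IL, Theorem 4.5]. Iochum, Levy and Vassilevich [ILV, §3] allowed general idempotents, by the same method. Battisti and Seiler [BS] extended the construction to conditions of Atiyah–Patodi–Singer type, after developing adjoint and composition theorems for those realizations.

The proofs in [IL, ILV] import three substantial results in addition to basic elliptic theory:

1. Grubb's theorem on adjoints of realizations [G, Theorem 1.6.11].
2. Her composition theorem [G, Theorem 1.4.6], which exhibits each $D^k$ as an elliptic realization.
3. Connes' form [C, Lemmas 13.1–13.2] of the Connes–Moscovici criterion [CM, Appendix B], which passes from commutators with $D^2$ to commutators with $|D|$.

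The third result carries the difficulty of (iii). The proofs of it that I know represent powers of $1+D^2$ by resolvent integrals and estimate commutators inside the integrals; see [CM, C, H, U]. Multiple operator integrals give a more general framework for such estimates [HMN].

### What is new

The proof below invokes none of these three results and no lemma of [IL]. Its main new ingredient is an elementary proof of the Connes–Moscovici criterion (§2), with no integral formula or asymptotic expansion. The adjoint theorem is replaced by a short argument with the range of $D$, and the composition theorem by the closed graph theorem.

Apart from (1), we use textbook facts on Hilbert and Sobolev spaces, basic mapping and commutator properties of pseudodifferential operators, and the existence of a parametrix for an elliptic system. The last fact, which the earlier proofs also need, is stated in §3.

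In §5 we prove the conjecture of [IL, Remark 4.7] that $\mathcal A_D\neq C^\infty(\overline M)$ for differential $P$; I know of no earlier proof. We also recover the no-tadpole theorem of [IL].

## 2. From $D^2$ to $|D|$

In this section $D$ is any self-adjoint operator with compact resolvent, and $\Lambda=|D|$. If $B$ preserves $\mathcal H^\infty$, define $B^{(0)}=B$ and $B^{(k+1)}=[D^2,B^{(k)}]$ on $\mathcal H^\infty$.

**Lemma 1.** *Let $B$ be a bounded operator that preserves $\mathcal H^\infty$. Suppose that for every $k\ge0$,*
$$\|B^{(k)}u\|\le C_k\big(\|u\|+\|D^ku\|\big)\qquad(u\in\mathcal H^\infty).\tag{3}$$
*Then $B\in\operatorname{Dom}\delta^\infty$.*

*Proof.* For linear maps $X:\mathcal H^\infty\to\mathcal H^\infty$, put
$$\partial X=\Lambda X-X\Lambda,\qquad \sigma X=\Lambda X+X\Lambda=\partial X+2X\Lambda .$$
Left and right multiplication by $\Lambda$ commute, so $\sigma\partial X=\partial\sigma X=[D^2,X]$. With $B_k=\partial^kB$, the binomial formula gives
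$$B^{(k)}=\sigma^kB_k=\sum_{l=0}^k\binom kl2^{k-l}B_{k+l}\Lambda^{k-l}.\tag{4}$$

Let $V_n$ be the finite-dimensional spectral subspace of $\Lambda$ for $[n,n+1)$. Let $|X|_n$ be the operator norm of $X:V_n\to\mathcal H$. Let $F$ be the algebraic sum of the $V_n$ with $n\geq1$. On $F$ we have $\Lambda\ge1$, so (3) gives
$$\|B^{(k)}u\|\le2C_k\|\Lambda^ku\|\qquad(u\in F).\tag{5}$$

*Step 1: $B_k$ is bounded on the spaces $V_n$, uniformly in $n\geq1$.* Consider the identity
$$(\Lambda+n+1)X=\sigma X+X(n+1-\Lambda).$$
Here $\Lambda\geq0$, and $n+1-\Lambda$ is a contraction of $V_n$. Hence $(n+1)|X|_n\le|\sigma X|_n+|X|_n$, that is,
$$n|X|_n\le|\sigma X|_n.\tag{6}$$
Applying this $k$ times and using (5), we get
$$n^k|B_k|_n\le|B^{(k)}|_n\le2C_k(n+1)^k.$$
Thus $|B_k|_n\le c_k:=2^{k+1}C_k$ for all $n\ge1$.

*Step 2: $B_k\Lambda^{-l}$ is bounded on $F$ for all $k\geq0$ and $l\ge1$.* Write $u=\sum_{n\geq1}u_n$ with $u_n\in V_n$. By Cauchy–Schwarz,
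$$\|B_k\Lambda^{-l}u\|\le c_k\sum_{n\ge1}\frac{\|u_n\|}{n}\le2c_k\|u\|.$$

*Step 3: $B_k$ is bounded on $F$.* On $F$, formula (4) reads
$$2^kB_k=B^{(k)}\Lambda^{-k}-\sum_{l=1}^k\binom kl2^{k-l}B_{k+l}\Lambda^{-l}.$$
The first term on the right is bounded by (5), and the others by Step 2.

Since $V_0$ is finite-dimensional, $B_k$ is also bounded on $V_0\oplus F$, which is a core for $\Lambda$. Let $\overline B_k$ be its bounded extension from this core, so that $\overline B_0=B$. On the core,
$$\Lambda\overline B_ku=\overline B_k\Lambda u+\overline B_{k+1}u.$$
As $\Lambda$ is closed, $\overline B_k$ preserves $\operatorname{Dom}\Lambda$ and this identity holds there. So $\overline B_k\in\operatorname{Dom}\delta$ and $\delta(\overline B_k)=\overline B_{k+1}$ for every $k$. ∎

The algebraic identity behind (4) is the one usually used for the easy converse of the lemma [CM, U]. Inequality (6) is the simplest case of the classical bound for Sylvester's equation with separated spectra [Bh, §VII.2]. The point of the proof is that (6) controls every term in the sum (4) except the leading one, for which we can then solve.

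## 3. What ellipticity supplies

We return to the setting of §1. Put $G=\operatorname{Ran}S$ and $\mathcal Pu=(P_+u,S\gamma u)$. We use the basic theorem on elliptic systems, due to Boutet de Monvel [BdM]; see also [G] and [BS, Theorem 2.2].

> There is a linear operator $\mathcal Q$ mapping $H^k\oplus H^{k+1/2}(N,G)$ into $H^{k+1}$ for all $k\ge0$, such that $\mathcal{QP}-1$ maps $H^1$ into smooth sections, and $\mathcal{PQ}=1+K$ with $K$ a matrix of integral operators with smooth kernels.

This theorem involves no symmetry assumption. We need only its two standard consequences, elliptic regularity and the Fredholm alternative.

**(E1)** *If $u\in\operatorname{Dom}D$ and $Du\in H^k$, then $u\in H^{k+1}$.*

Indeed, $u-\mathcal Q(Du,0)$ is smooth.

**(E2)** *$\operatorname{Ran}D=W^\perp$ for a finite-dimensional space $W$ of smooth sections.*

Indeed, $K$ is compact on $\mathcal H\oplus L^2(N,G)$, and $\ker(1+K^*)$ is a finite-dimensional space of smooth pairs. Let $W_0$ be the space of their first components. If $f\perp W_0$, then $(f,0)=(1+K)g$ for some $g$. The boundary component of $g=(f,0)-Kg$ is smooth, so $u=\mathcal Qg$ lies in $H^1$ and solves $\mathcal Pu=(f,0)$. Thus $\operatorname{Ran}D\supset W_0^\perp$, which gives (E2) with some $W\subset W_0$.

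## 4. Proof of the theorem

### (i) Self-adjointness

Let $L=\ker S$. Then $L=\operatorname{Ran}(1-S)$ and $L^\perp=\operatorname{Ran}S^*=\ker(1-S^*)$. The two equations (2) therefore say that $\mathfrak AL\subset L^\perp$ and $\mathfrak A^{-1}L^\perp\subset L$. Together they are the familiar Lagrangian condition (compare [Pr])
$$\mathfrak AL=L^\perp.\tag{7}$$

If $v\in H^1\cap\operatorname{Dom}D^*$, then (1) with $u\in C_c^\infty(M,E)$ shows that $D^*v=P_+v$. Hence $v\in H^1$ lies in $\operatorname{Dom}D^*$ exactly when the boundary term in (1) vanishes for all $u\in\operatorname{Dom}D$. Every smooth section of $L$ is the trace of such a $u$. Therefore
$$H^1\cap\operatorname{Dom}D^*=\{v\in H^1:\gamma v\text{ takes values in }(\mathfrak AL)^\perp\}.\tag{8}$$
If $D=D^*$, comparing the traces of smooth sections in (8) gives (7).

Conversely, assume (7). By (1) and (8), $D$ is symmetric and $H^1\cap\operatorname{Dom}D^*=\operatorname{Dom}D$. By (E2), $\ker D^*=W$ consists of smooth sections, so $W=\ker D$. Let $v\in\operatorname{Dom}D^*$. For $w\in W$ we have $(D^*v,w)=(v,Dw)=0$. By (E2) again, $D^*v=Du$ for some $u\in\operatorname{Dom}D$. Then $v-u\in\ker D^*=\ker D$, so $v\in\operatorname{Dom}D$. Thus $D=D^*$.

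### (ii) The spectral triple

By (E1) and induction, $\operatorname{Dom}D^k\subset H^k$. Since $D$ is self-adjoint, $D^k$ is closed, and the closed graph theorem applied to this inclusion gives
$$\|u\|_k\le C_k\big(\|u\|+\|D^ku\|\big)\qquad(u\in\operatorname{Dom}D^k).\tag{9}$$
As $P_+:H^1\to\mathcal H$ is bounded, the graph norm of $D$ is equivalent to the $H^1$ norm. By Rellich's theorem, $D$ has compact resolvent.

The algebra $C^\infty(\overline M)$ acts faithfully by multiplication. It preserves $\operatorname{Dom}D$ because scalars commute with $S$. If $\tilde a\in C^\infty(\widetilde M)$ extends $a$, then $e^+a=\tilde ae^+$ and $ar^+=r^+\tilde a$. Hence $[D,a]=r^+[P,\tilde a]e^+$ on $\operatorname{Dom}D$. This is bounded because $[P,\tilde a]$ has order zero.

For the eigenvalues, the min–max principle gives
$$1+\mu_n\asymp\inf_{\substack{U\subset\operatorname{Dom}D\\ \dim U=n}}\ \max_{0\ne u\in U}\frac{\|u\|_1}{\|u\|}.$$
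The usual counting arguments now apply.

For the upper bound, scale a fixed bump section to diameter $cn^{-1/d}$ and place $n$ disjoint translates of it in an interior chart. Their span lies in $\operatorname{Dom}D$, and on it $\|u\|_1\le Cn^{1/d}\|u\|$.

For the lower bound, an extension operator, a partition of unity and finitely many charts give a bounded linear map $\iota:H^1\to H^1(\mathbb T^d,\mathbb C^r)$ with $\|u\|\le C\|\iota u\|_{L^2}$. For large $n$, put $\rho=\frac12(n/r)^{1/d}-1$. The vanishing of all Fourier coefficients of $\iota u$ with $\max_j|\xi_j|\le\rho$ imposes at most $r(2\rho+1)^d<n$ linear conditions. Every $n$-dimensional $U$ thus contains some $u\ne0$ satisfying them, and Parseval's identity gives $\|u\|_1\ge c\rho\|u\|$. Hence $1+\mu_n\asymp n^{1/d}$.

### (iii) Regularity

Let $a\in\mathcal A_D$, and let $B$ be $a$ or $[P,a]$. Then $B$ is a smooth bundle endomorphism. It preserves $\mathcal H^\infty$ because $a$ and $D$ do.

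Since $P^2$ has scalar principal symbol, commutation with $P^2$ raises the order of a differential operator by at most one. Since $D$ acts as $P$ on $\mathcal H^\infty$, it follows that $B^{(k)}$ acts there as a differential operator of order at most $k$. So $\|B^{(k)}u\|\le C_k'\|u\|_k$. With (9) this gives (3), and Lemma 1 shows that $B\in\operatorname{Dom}\delta^\infty$.

### (iv) Maximality

We show by induction on $k$ that every $B\in\operatorname{Dom}\delta^\infty$ preserves $\operatorname{Dom}|D|^k$, a standard fact (compare [C, Lemma 2.1]). For $k=1$ this is part of the definition. If it holds for $k$ and $u\in\operatorname{Dom}|D|^{k+1}$, then
$$|D|Bu=B|D|u+\delta(B)u\in\operatorname{Dom}|D|^k,$$
so $Bu\in\operatorname{Dom}|D|^{k+1}$.

If $\mathcal A\subset C^\infty(\overline M)$ gives a regular spectral triple and $a\in\mathcal A$, this applies to $a$ and $\bar a$. Both therefore preserve $\mathcal H^\infty$, and $\mathcal A\subset\mathcal A_D$. The theorem is proved. ∎

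## 5. Two complements

### The algebra $\mathcal A_D$ is a proper subalgebra

**Proposition 2.** *In the setting of §1, suppose that $P$ is differential and $D$ is self-adjoint. Then no boundary defining function belongs to $\mathcal A_D$. In particular, $\mathcal A_D\ne C^\infty(\overline M)$.*

*Proof.* Suppose that a boundary defining function $x$ lies in $\mathcal A_D$. On $N$ the covector $dx$ is a nonzero conormal, so $[P,x]|_N$ is a nowhere vanishing scalar multiple of $\mathfrak A$.

For $u\in\mathcal H^\infty$, both $u$ and $[P,x]u$ satisfy the boundary condition. By (7), $\mathfrak A\gamma u$ takes values in $L^\perp\cap L=0$. So $\gamma$ vanishes on the core $\mathcal H^\infty$, and by (9) it vanishes on $\operatorname{Dom}D$. This forces $L=0$, which contradicts (7). ∎

### Absence of tadpoles

Let $\widetilde M$ be a Riemannian spin manifold of even dimension $d$, and let $P=i\sum_jc(e_j)\nabla_{e_j}$ be its Dirac operator. Here Clifford multiplication $c(Y)$ is self-adjoint for real $Y$. On $N$, take an oriented orthonormal frame with $e_d$ the inward normal, and put
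$$\chi=(-i)^{d/2+1}c(e_1)\cdots c(e_{d-1}),\qquad S=\tfrac12(1-\chi).$$
This chiral boundary condition is elliptic [BB, Example 7.26]. The self-adjoint involution $\chi$ anticommutes with $c(e_d)$, hence with $\mathfrak A$. So (7) holds and all parts of the theorem apply.

Let $A=\sum_ja_j[D,b_j]$ be a self-adjoint one-form, with $a_j,b_j\in\mathcal A_D$. The tadpoles of [IL, §5] are constant multiples of residues of
$$Z(s)=\operatorname{Tr}\big(AD|D|^{-s}\big),$$
where $D|D|^{-s}$ is zero on $\ker D$. By (ii), $Z$ is holomorphic for $\operatorname{Re}s>d+1$. The next statement gives [IL, Theorem 5.8]. It uses the conjugation operator of that paper, but needs no theorem on meromorphic continuation.

**Proposition 3.** *$Z$ vanishes identically. Moreover, $(D+A)^2$ and $(D-A)^2$ are isospectral, so the spectral action is even in $A$.*

*Proof.* Charge conjugation $J_0$ is a parallel antiunitary bundle map that anticommutes with $c(Y)$ for real $Y$ [GVF, Chapter 9]. Thus $J_0P=PJ_0$ and $J_0\chi=\varepsilon\chi J_0$, where $\varepsilon=(-1)^{d/2}$. The spinor grading $\Gamma$ anticommutes with $c(Y)$, $P$ and $\chi$.

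Put $J=J_0$ if $\varepsilon=1$, and $J=J_0\Gamma$ otherwise. Then $J$ commutes with $\chi$, so it maps $\operatorname{Dom}D$ onto itself. The operator $A$ is Clifford multiplication by a vector field, which is real because $A=A^*$. Hence
$$JDJ^{-1}=\varepsilon D,\qquad JAJ^{-1}=-\varepsilon A.$$
This gives $J(D+A)^2J^{-1}=(D-A)^2$.

For real $s>d+1$ it also gives $JAD|D|^{-s}J^{-1}=-AD|D|^{-s}$, so $\overline{Z(s)}=-Z(s)$. But $Z(s)$ is real, being the trace of a product of two self-adjoint operators. So $Z(s)=0$ for these $s$, and $Z\equiv0$ by analyticity. ∎
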